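# Infinitary syntax with binders beyond binding signatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurz, Petrişan, Severi and de Vries proved that the final coalgebra of the nominal functor of a binding signature consists of the infinitary terms with finitely many free variables, modulo α-equivalence. We prove the same statement for every finitary enriched functor on nominal sets that preserves injections and surjections. It also holds for all composites, infinite products and coproducts of such functors, and under any finite prefix of least and greatest fixed points. Neither enrichment nor preservation of surjections can be dropped. We also prove a variant, in which every subterm has finitely many free variables, and determine exactly when it holds stably under adding unary constructors.

## 1. Introduction

### Previous results

Let $G$ be the endofunctor on nominal sets given by a binding signature with finite arities. Kurz, Petrişan, Severi and de Vries [1, Theorem 5.34 and Corollary 5.35] proved that

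$$\nu G\;\cong\;\{\text{infinitary terms with finitely many free variables}\}/{=_\alpha}. \tag{1}$$

Here two terms are α-equivalent if all their truncations are. The proof uses the fact that $G$ preserves limits of $\omega^{op}$-chains, together with an analysis of "safe maps" and "safe squares". The case of infinite products, needed for Berarducci trees, is left open [1, §6.4 and §7].

The strongest extension of (1) that I know is due to Cerda [2]. It treats $\nu Y.\mu X.G(X,Y)$, again for binding signatures with finite arities, by reduction to the functors of [1].

The following results concern larger classes of functors but do not give (1) for them.

- Milius, Schröder and Wißmann [3] describe the *rational* fixed point of many quotient functors on nominal sets.
- Adámek, Milius and Moss [4] show that a finitary functor on nominal sets that preserves nonempty binary intersections reaches its final coalgebra in $\omega+\omega$ steps.
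- Blanchette, Gheri, Popescu and Traytel [5] construct infinitely branching, non-well-founded syntax with binders. They work in sets, with a supply of variables so large that no term exhausts it.
- For finitary functors on sets, Adámek and Milius [6] describe the final coalgebra as trees modulo truncation-wise equivalence.

### New results

Precise statements are in §2.

- **Theorem A** proves (1) for all functors built, by composition and arbitrary products and coproducts, from finitary enriched functors that preserve injections and surjections. No preservation of limits is assumed, and $\nu$ may be replaced by any finite prefix of $\mu$'s and $\nu$'s. This contains the descriptions in [1] and [2] and settles the case of infinite products.
- **Corollary B** shows that a finitary enriched functor preserving injections satisfies (1), for a suitable polynomial syntax, if and only if it preserves surjections.
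- **Theorem C** gives a hereditary variant of (1) for *every* finitary functor preserving injections. For accessible functors preserving injections, it identifies the exact condition under which the variant holds stably.
- **Proposition D** removes both safety hypotheses from the abstract surjectivity criterion for functors in [1, §5.6].

For a general functor, a term with finitely many free variables can have subterms with infinitely many. So it is not even clear that the right side of (1) is a coalgebra. Proposition 3 overcomes this and is the main new step.

## 2. Definitions and statements

### Nominal sets and functors

Fix a countably infinite set $\mathbb A$ of names. Permutations move finitely many names, and "f.s." means finitely supported. A *nominal subset* is an invariant subset whose elements are f.s. We write $\mathbb A^{(d)}$ for the set of $d$-tuples of distinct names. We use the axiom of choice and the following standard facts [7].

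- Equivariant maps do not enlarge supports, and injective ones preserve them.
- Finite products of orbit-finite nominal sets are orbit-finite.
- A limit in $\mathsf{Nom}$ consists of the f.s. elements of the limit of the underlying sets.

We view an object of $\mathsf{Nom}^k$ as a nominal set whose elements have *sorts* in $\{1,\dots,k\}$. All maps preserve sorts. Put $\Delta Y=(Y,\dots,Y)$.

For a chain $X=(X_0\leftarrow X_1\leftarrow\cdots)$, let $\widehat X$ be the set of *all* compatible sequences $x=(x^m)_m$, with projections $\ell_m$. Such an $x$ is f.s. exactly when the increasing union $\bigcup_m\operatorname{supp}x^m$ is finite.

A functor $G:\mathsf{Nom}^k\to\mathsf{Nom}$ is called:

- *finitary* if every element of $GX$ comes from $GC$ for some orbit-finite nominal subset $C\subseteq X$. This holds if $G$ preserves directed colimits.
- *enriched*, or strong, if it comes with a functorial extension to f.s. maps such that $\pi\cdot Gf=G(\pi\cdot f)$.
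- *separated* if, for every chain $X$ and every nominal subset $W\subseteq\widehat X$, the map $GW\to\widehat{GX}$ given by $u\mapsto(G\ell_m(u))_m$ is injective. We then regard $GW$ as a subset of $\widehat{GX}$.

Separated functors preserve injections, as constant chains show. They include constants and projections, and they are closed under composition, products, coproducts and subfunctors.

### Presentations

A *presentation* of $G$ is a set $\Sigma$ of symbols with the following data. Each symbol $\sigma$ has a set of argument places, each with a sort. For each $X$, it has a partial operation taking well-sorted tuples $\bar x=(x_i)_i$ in $X$ to elements $\sigma(\bar x)\in GX$. We require:

- **(P1)** If $f$ is equivariant and $\sigma(\bar x)$ is defined, then $\sigma(f\bar x)$ is defined and equals $Gf(\sigma(\bar x))$. If $f$ is equivariant and injective and $\sigma(f\bar x)$ is defined, then so is $\sigma(\bar x)$.
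- **(P2)** Every element of $GX$ has the form $\sigma(\bar x)$.

For a tuple $\bar x$ in $\widehat X$, put $\hat\sigma(\bar x)=(\sigma(\bar x^m))_m\in\widehat{GX}$, provided all entries are defined. The presentation is *closed* if $\sigma(\bar x)\in GW$ is defined whenever $\bar x$ lies in a nominal subset $W\subseteq\widehat X$ and $\hat\sigma(\bar x)$ is defined and f.s.

The presentation is *polynomial* if:

- $\Sigma$ is a nominal set;
- the sets of places are finite and constant on orbits;
- the operations are total and satisfy $\pi\cdot\sigma(\bar x)=(\pi\cdot\sigma)(\pi\cdot\bar x)$.

For $k=1$ this is a componentwise surjective natural transformation $\coprod_n\Sigma_n\times X^n\to GX$. It is the kind of raw syntax used in [1].

A polynomial presentation of an enriched functor is *local* if for each $\sigma$ there is a number $d$ with the following property. Every value $\sigma(\bar x)\in GX$ can be written as $Gf(v)$, where $v\in GA$ for some $A$, the map $f:A\to X$ is f.s., and each value of $f$ has the form $\pi\cdot x_i$ with $\pi$ moving at most $d$ names.

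For example, the usual syntax $\langle a\rangle x$ for the abstraction functor $[\mathbb A]X$ is local. Indeed, $\langle a\rangle x=([\mathbb A]f)(\langle a\rangle a)$ for $f(b)=(a\;b)\cdot x$.

### The class $\mathcal K$

Call a functor $\mathsf{Nom}^k\to\mathsf{Nom}$ *basic* if it is finitary, enriched, and preserves injections and surjections. Let $\mathcal K$ be the closure of the basic functors under arbitrary coproducts, arbitrary products and composition $H(G_1,\dots,G_l)$. All functors in $\mathcal K$ are enriched.

A *standard presentation* is built from any local presentations of the basic functors as follows.

- For a coproduct, take the disjoint union of the sets of symbols.
- For a product $\prod_jG_j$, a symbol is a family $(\tau_j)_j$ of symbols. Its value is $(\tau_j(\bar x_j))_j$. This is defined when all entries are defined and the family of entries is f.s.
- For $H(G_1,\dots,G_l)$, a symbol consists of a symbol $\sigma$ of $H$ and, for each place $p$ of $\sigma$ of sort $j$, a symbol $\tau_p$ of $G_j$. Its value is $\sigma((\tau_p(\bar x_p))_p)$. This is defined when all subexpressions are.

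Property (P2) is clearly inherited. So is (P1), because all the functors preserve injections and injections preserve supports.

### Terms

A *term* is a possibly infinite tree $t=\sigma((t_i)_i)$, with one immediate subterm for each place of $\sigma$. Each edge carries the sort of its place.

Let $V$ be the final chain, with $V_0=1=\{*\}$ and $V_{n+1}=G\Delta V_n$. The class of the truncation of $t$ at depth $n$ is given by

$$[t]_0=*,\qquad[\sigma((t_i)_i)]_{n+1}=\sigma(([t_i]_n)_i)\in V_{n+1}.$$

A term is *well-formed* if every $[t]_n$ is defined. Its subterms are then well-formed too. For a polynomial presentation every term is well-formed.

For well-formed $t$, (P1) gives $[t]=([t]_n)_n\in\widehat V$. Define

$$t=_\alpha t'\iff[t]=[t'],\qquad\operatorname{fv}(t)=\bigcup_n\operatorname{supp}[t]_n .$$

For binding signatures these are the notions of [1, §5.5]. Call $t$ an *ffv term* if it is well-formed and $\operatorname{fv}(t)$ is finite.

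Fix $\theta_1,\dots,\theta_k\in\{\mu,\nu\}$ and put

$$\Theta G=\theta_kY_k\cdots\theta_1Y_1.\,G(Y_1,\dots,Y_k).$$

Here $\mu$ and $\nu$ denote the initial algebra and the final coalgebra in $\mathsf{Nom}$, as functors of the remaining variables. A tree with sorted edges is *good* if, on every infinite branch, the largest sort $j$ that occurs infinitely often has $\theta_j=\nu$. When $k=1$ and $\theta_1=\nu$, every tree is good.

### Statements

The isomorphisms below are canonical: we realise $\Theta G$ as a nominal subset of $\widehat V$, and the isomorphism is induced by $t\mapsto[t]$.

**Theorem A.** *Every $G\in\mathcal K$ has a standard presentation. For every standard presentation and every prefix $\Theta$, the fixed point $\Theta G$ exists and*

$$\Theta G\cong\{\text{good ffv terms}\}/{=_\alpha}.$$

**Corollary B.** *For a finitary enriched endofunctor $G$ of $\mathsf{Nom}$ that preserves injections, the following are equivalent.*

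1. *$G$ preserves surjections.*
2. *$G$ has a polynomial presentation.*
3. *$G$ has a polynomial presentation for which the isomorphism (1) holds.*

The hypothesis on injections concerns only the empty set, since an injection with nonempty domain has an f.s. retraction.

**Theorem C.**

1. *If $G$ is separated, then $\Theta G$ exists, and for every closed presentation*
$$\Theta G\cong\{\text{good terms all of whose subterms are ffv}\}/{=_\alpha}.$$
2. *Every accessible functor has a closed presentation. Every finitary functor preserving injections is separated and has a closed presentation with finite arities.*
3. *Suppose that an endofunctor $G$ preserves injections but is not separated. Then for some nominal set $K$, the final coalgebra of $G^+X=GX+K\times X$, if it exists, has two distinct elements with the same image in every $(G^+)^n1$.*

Thus, among accessible endofunctors preserving injections, the separated ones are exactly those for which part 1 holds after adding any nominal set of unary constructors.

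## 3. Existence of local presentations

The first lemma is Worrell's finiteness argument [8], in the nominal form used in [4].

**Lemma 1.** *If $C\subseteq\widehat X$ is an orbit-finite nominal subset, then $\ell_m$ is injective on $C$ for all large $m$. Consequently, finitary functors preserving injections are separated, and so are all functors in $\mathcal K$.*

*Proof.* The kernels of the maps $\ell_m|_C$ form a decreasing sequence of invariant subsets of $C\times C$. Their intersection is the diagonal. As $C\times C$ has finitely many orbits, the sequence reaches the diagonal.

Let $G$ be finitary and preserve injections. Any two elements of $GW$ come from a common $GC$ with $C\subseteq W$ orbit-finite, and $G(\ell_m|_C)$ is injective for large $m$. So $G$ is separated. The closure properties of separated functors give the claim for $\mathcal K$. ∎

The next construction is related to the presentation of exponentials as quotients of polynomial functors in [3].

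**Lemma 2.** *Every basic functor has a local presentation.*

*Proof.* Let $A=\coprod_{p=1}^n\mathbb A^{(d)}$, with a sort assigned to each summand. For every such $A$, every $v\in GA$ and every $\bar b\in\mathbb A^{(2d)}$, take a symbol $\sigma=(A,v,\bar b)$. Permutations act on $v$ and $\bar b$. The places of $\sigma$ are the pairs $(p,J)$, where $J$ is a $d$-element subset of $\{1,\dots,2d\}$. The place $(p,J)$ has the sort of summand $p$.

For $\bar a\in\mathbb A^{(d)}$, let $J(\bar a)$ consist of the first $d$ indices $j$ such that $b_j$ does not occur in $\bar a$. Write $\bar b_J$ for the subtuple indexed by $J$. Given arguments $\bar x$ in $X$, define

$$f_{\bar b,\bar x}(p,\bar a)=(\bar a\;\;\bar b_{J(\bar a)})\cdot x_{p,J(\bar a)},\qquad\sigma(\bar x)=Gf_{\bar b,\bar x}(v).$$

The permutation here swaps two disjoint $d$-tuples entry by entry, so it moves $2d$ names.

We have $\pi\cdot f_{\bar b,\bar x}=f_{\pi\cdot\bar b,\pi\cdot\bar x}$. Hence $f_{\bar b,\bar x}:A\to X$ is f.s., and $\pi\cdot\sigma(\bar x)=(\pi\cdot\sigma)(\pi\cdot\bar x)$. For equivariant $h$ we have $hf_{\bar b,\bar x}=f_{\bar b,h\bar x}$, which gives (P1). Locality holds by construction.

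For (P2), let $u\in GX$ come from $GC$ with $C$ orbit-finite. Let $d$ bound the sizes of supports in $C$. Each orbit of $C$ is then an equivariant image of $\mathbb A^{(d)}$, so there is an equivariant surjection $A\to C$ with $A$ as above. Since $G$ preserves surjections, $u=Gg(v)$ for some $v\in GA$ and some equivariant $g:A\to X$.

Choose any $\bar b$ and put $x_{p,J}=g(p,\bar b_J)$. Equivariance of $g$ gives $f_{\bar b,\bar x}=g$, so $u=\sigma(\bar x)$. ∎

## 4. Eliminating arguments of infinite support

Call a nominal subset $W\subseteq\widehat X$ *ample* if every sort inhabited in $X_0$ is inhabited in $W$. There is then an f.s. map $X_0\to W$, constant on each sort.

Call a presentation of a separated functor *tame* if the following holds for all chains $X$ and all ample $W\subseteq\widehat X$:

> If $\bar x$ is a tuple in $\widehat X$ whose f.s. entries lie in $W$, and $\hat\sigma(\bar x)$ is defined and f.s., then $\hat\sigma(\bar x)\in GW$.

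**Proposition 3.** *Every local presentation of a basic functor is tame.*

*Proof.* Let $u=\hat\sigma(\bar x)$ be supported by the finite set $S$, and let $d$ be the locality bound of $\sigma$. Choose an orbit-finite nominal subset $C\subseteq W$ that contains all the f.s. entries $x_i$ and an element of every sort inhabited in $X_0$.

There are finitely many entries. So, using Lemma 1, for all large $m$:

- $\ell_m$ is injective on $C$;
- $|\operatorname{supp}(x_i^m)\setminus S|>2d$ whenever $x_i$ is not f.s.

Fix such an $m$ and put $C_m=\ell_m(C)$. Write $u^m=\sigma(\bar x^m)=Gf(v)$ as in the definition of locality, and let $E\subseteq X_m$ be the image of $f$.

Let $R=\bigcup_i\operatorname{supp}(x_i^m)\setminus S$, a finite set. Choose a permutation $\rho$ that fixes $S$ pointwise and satisfies $\rho R\cap R=\emptyset$. Since $S$ supports $u^m$,

$$u^m=\rho\cdot u^m=G(\rho\cdot f)(\rho\cdot v).$$

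The map $\rho\cdot f$ has image $\rho E$.

*Claim: $E\cap\rho E\subseteq C_m$.* Suppose that

$$z=\pi\cdot x_i^m=\rho\pi'\cdot x_j^m\notin C_m,$$

where $\pi$ and $\pi'$ each move at most $d$ names. As $C_m$ is invariant, $x_i\notin C$, so $x_i$ is not f.s. Thus $\operatorname{supp}x_i^m$ contains more than $2d$ names of $R$, and $\pi$ moves at most $d$ of them. Hence $|\operatorname{supp}z\cap R|>d$.

On the other hand, $\operatorname{supp}z\subseteq\rho(S\cup R\cup D)$, where $D$ is the set of names moved by $\pi'$. The set $\rho(S\cup R)$ is disjoint from $R$, so $|\operatorname{supp}z\cap R|\le|D|\le d$. This contradiction proves the claim.

We now use two retractions, as in Trnková's proof that set functors preserve nonempty binary intersections [9]. Choose an element of $C_m$ of each sort inhabited in $X_m$. Let $e:X_m\to X_m$ fix $C_m\cup E$ pointwise and send every other element to the chosen element of its sort. Define $e'$ in the same way from $C_m\cup\rho E$.

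Both maps are f.s., and they satisfy $e\circ f=f$ and $e'\circ(\rho\cdot f)=\rho\cdot f$. Therefore

$$Ge(u^m)=u^m=Ge'(u^m).$$

By the claim, $e'e$ takes its values in $C_m$. So $e'e=\ell_m|_C\circ r$ for an f.s. map $r:X_m\to C$. Putting $w_m=Gr(u^m)\in GC$, we obtain

$$u^m=G(\ell_m|_C)(w_m).$$

For $m'\ge m$, compatibility of $u$ gives $u^m=G(\ell_m|_C)(w_{m'})$ as well. Since $G(\ell_m|_C)$ is injective, $w_{m'}=w_m$. This single element of $GC$ projects to $u^{m'}$ for all large $m'$, and hence for all $m'$. Thus $u\in GC\subseteq GW$. ∎

**Proposition 4.** *Every standard presentation is tame.*

*Proof.* We use induction on the construction, starting from Proposition 3. Coproducts are immediate.

For a product, the components of an f.s. value have a common finite support. Each lies in $G_jW$ by induction. Together they form an element of $\prod_jG_jW$.

For $H(G_1,\dots,G_l)$, consider the chain $X'_m=(G_jX_m)_j$ and the nominal subset $W'=(G_jW)_j$ of $\widehat{X'}$. Applying each enriched functor $G_j$ to an f.s. map $X_0\to W$ shows that $W'$ is ample.

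The value in question is $\hat\sigma((y_p)_p)$, where $y_p=\hat\tau_p(\bar x_p)$. By tameness for the $G_j$, every f.s. $y_p$ lies in $W'$. By tameness for $H$, the value lies in $HW'$. ∎

## 5. Nested fixed points

This section adapts standard fixed point arguments to separated functors.

Let $H$ be a separated endofunctor with final chain $V_n=H^n1$, and let $L$ be the set of f.s. elements of $\widehat V$. Since $HV_n=V_{n+1}$, we identify $\widehat{HV}$ with $\widehat V$. Then $HY\subseteq L$ for every nominal subset $Y\subseteq L$.

**Lemma 5.** *Let $H'$ be a subfunctor of $H$. The greatest and least fixed points of $Y\mapsto H'Y$ on nominal subsets of $L$, with identity structure maps, are the final coalgebra and the initial algebra of $H'$.*

*Proof.* Let $c:X\to H'X$ be a coalgebra. An equivariant map $h:X\to L$ satisfies $h=Hh\circ c$ exactly when its components satisfy $h_{n+1}=Hh_n\circ c$. This recursion has exactly one solution. The solution is compatible by induction, and $h(x)$ is supported by $\operatorname{supp}x$. The image $I$ of $h$ satisfies $I\subseteq H'I$, so it lies in the greatest fixed point. This proves finality.

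Unions of increasing chains are colimits. So the transfinite iteration of $Y\mapsto H'Y$ from $\emptyset$ is the initial-algebra chain of $H'$. It stops at the least fixed point, and a stage at which this chain stops is an initial algebra [10]. ∎

Every fixed point of $H'$ satisfies $Y\subseteq HY$ and so lies in $\nu H$. Hence both fixed points can equally be computed among the nominal subsets of any final $H$-coalgebra.

Now let $G:\mathsf{Nom}^k\to\mathsf{Nom}$ be separated. Take $H=G\Delta$, and let $T=G\Delta T\subseteq L$ be its final coalgebra. Define

$$M=\theta_kY_k\cdots\theta_1Y_1.\,G(Y_1,\dots,Y_k),$$

where the fixed points are now taken in the complete lattice of nominal subsets of $T$.

**Lemma 6.** *$\Theta G$ exists and is isomorphic to $M$.*

*Proof.* We prove the corresponding statement for every subfunctor $G'\subseteq G$, keeping $T=\nu(G\Delta)$. The proof is by induction on $k$, and the case $k=1$ is Lemma 5.

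For $k>1$ and $Z\in\mathsf{Nom}^{k-1}$, put

$$NZ=\nu X.G(X,Z),\qquad N'Z=\theta_1X.G'(X,Z).$$

By Lemma 5 these exist, and

$$N'Z\subseteq NZ\subseteq\prod_nG(-,Z)^n1.$$

The first inclusion is natural in $Z$ by uniqueness of morphisms into a final coalgebra. The second is natural by induction on $n$. Hence $N$ is separated and $N'$ is a subfunctor of it.

We next verify the diagonal rule [11] in the form we need.

(i) *$T$ is final for $G(-,\Delta T)$.* A coalgebra $X\to G(X,\Delta T)$, together with the structure of $T$, makes $X+T$ a $G\Delta$-coalgebra. Its unique morphism to $T$ is the identity on $T$. Moreover, $[h,\mathrm{id}]$ is such a morphism exactly when $h:X\to T$ is a $G(-,\Delta T)$-morphism. This proves (i), and we may take $N\Delta T=T$.

(ii) *$T$ is final for $N\Delta$.* Let $\gamma:Y\to P=N\Delta Y$ be a coalgebra, and let $\xi:P\to G(P,\Delta Y)$ be the structure of $P$. For $f:Y\to T$, the map $N\Delta f$ is the unique $g:P\to T$ with $g=G(g,\Delta f)\xi$. So $f\mapsto N\Delta f$ and $g\mapsto g\gamma$ are inverse bijections between the $N\Delta$-morphisms $Y\to T$ and the solutions of

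$$g=G(g,\Delta(g\gamma))\,\xi .$$

These solutions are the $G\Delta$-morphisms from $(P,\,G(\mathrm{id},\Delta\gamma)\xi)$ to $T$, and there is exactly one of those.

For nominal subsets $\bar Y=(Y_2,\dots,Y_k)$ of $T$, the functor $G'(-,\bar Y)$ is a subfunctor of $G(-,\Delta T)$. By (i) and Lemma 5, the subset $N'\bar Y\subseteq T$ is the lattice fixed point $\theta_1Y_1.G'(Y_1,\bar Y)$. By (ii), the induction hypothesis applies to $N'\subseteq N$ with the same $T$. This completes the proof. ∎

A *derivation* is a tree with sorted edges and with nodes labelled in $L$, subject to the following condition. The label of each node lies in $G(Z_1,\dots,Z_k)$, where $Z_j$ is the union of the orbits of the labels of its $j$-children.

The union $Z$ of the orbits of all labels satisfies $Z\subseteq G\Delta Z$, so all labels lie in $T$. The next lemma is an instance of the correspondence between nested fixed points and parity conditions [12, 13].

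**Lemma 7.** *$M$ is the set of root labels of good derivations.*

*Proof.* On nominal subsets of $T$, put $\Phi_0=G$ and $\Phi_j(\bar Y)=\theta_jZ.\Phi_{j-1}(Z,\bar Y)$, where $\bar Y=(Y_{j+1},\dots,Y_k)$. Define a $(j,\bar Y)$-derivation like a derivation, but with labels in $T$, with edges only of sorts at most $j$, and with $Y_i$ in place of $Z_i$ for $i>j$.

Let $D$ be the set of root labels of good $(j,\bar Y)$-derivations. It is invariant, since a root label can be replaced by any element of its orbit. We show that $D=\Phi_j(\bar Y)$ by induction on $j$. The case $j=0$ is trivial, and the case $j=k$ is the lemma.

Put $\Psi(Z)=\Phi_{j-1}(Z,\bar Y)$. The induction hypothesis gives two operations.

*Cutting.* In a good $(j,\bar Y)$-derivation, call a node an *exit* if the path to it from the root ends in a $j$-edge and contains no other $j$-edge. If all exits have labels in $Z$, then deleting the exits and their descendants shows that the root label lies in $\Psi(Z)$.

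*Grafting.* If $x\in\Psi(Z)$, take a good $(j-1,(Z,\bar Y))$-derivation of $x$. Give each node a new $j$-child labelled $z$ for every $z\in Z$. The old nodes now satisfy the condition for a $(j,\bar Y)$-derivation.

Cutting gives $D\subseteq\Psi(D)$. Grafting, followed by attaching good derivations at the new leaves, gives $\Psi(D)\subseteq D$. So $D$ is a fixed point of $\Psi$.

Suppose that $\theta_j=\nu$ and $Z\subseteq\Psi(Z)$. Starting from any $x\in Z$, graft repeatedly at the new leaves. An infinite branch of the result either has infinitely many $j$-edges or eventually stays in one good piece. Hence $Z\subseteq D$, and $D$ is the greatest fixed point.

Suppose that $\theta_j=\mu$ and $\Psi(Z)\subseteq Z$. By cutting, a good derivation with root label outside $Z$ has an exit with label outside $Z$. Repeating this gives a branch with infinitely many $j$-edges, which contradicts goodness. Hence $D\subseteq Z$, and $D$ is the least fixed point. ∎

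## 6. Proofs of the theorems

**Lemma 8.** *For any presentation of a separated functor, every $x\in M$ equals $[t]$ for a good term $t$ all of whose subterms are ffv.*

*Proof.* Take a good derivation of $x$. We build $t$ from the root down. To each node $p$ of $t$ we attach an element $y_p\in T$ and a node of the derivation whose label is in the orbit of $y_p$. We start with $x$ and the root.

At $p$ we have $y_p\in G(Z_1,\dots,Z_k)$, for the sets $Z_j$ of the attached node. By (P2), $y_p=\sigma(\bar y)$, where $y_i\in Z_j$ for each place $i$ of sort $j$. Label $p$ by $\sigma$. To its $i$-th child attach $y_i$, together with a $j$-child in the derivation whose label is in the orbit of $y_i$.

Branches of $t$ map to branches of the derivation with the same sorts, so $t$ is good. By (P1) and induction on $n$, the subterm $t_p$ at each node $p$ satisfies $[t_p]_n=y_p^n$. Thus $[t_p]=y_p$, which is f.s. ∎

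### Proof of Theorem A

Standard presentations exist by Lemma 2, and $G$ is separated by Lemma 1. By Lemmas 6 and 8, it remains to show that $[t]\in M$ for every good ffv term $t$.

*Step 1: if such a $t$ exists, then $M\ne\emptyset$.* Call $j$ a $\nu$-sort if $\theta_j=\nu$. Some symbol $\sigma$ occurring in $t$ has only places of $\nu$-sorts. Otherwise we could follow edges of the other sorts forever, contrary to goodness.

Let $G^\nu Y$ be the value of $G$ with $Y$ in the $\nu$-sorts and $\emptyset$ in the others. This is an enriched subfunctor of $G\Delta$. As $t$ is well-formed, $\sigma$ is defined on the constant tuple $*$ in $\Delta1$. The second half of (P1) then shows that $B=G^\nu1$ is nonempty.

For $b\in B$, let $\kappa_b:1\to B$ be the f.s. map with value $b$. The map $b\mapsto G^\nu\kappa_b(b)$ is equivariant, so it makes $B$ a nonempty $G^\nu$-coalgebra. By Lemma 5 there is a nonempty $Y\subseteq L$ with $Y=G^\nu Y$.

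Start from a root labelled in $Y$, and give every node a $j$-child labelled $y$ for each $\nu$-sort $j$ and each $y\in Y$. The result is a good derivation. Fix one such derivation $\delta$.

*Step 2: $[t]\in M$.* Delete from $t$ every subterm that is not ffv, together with everything below it. Label each remaining node by $[t']$, where $t'$ is the subterm of the original $t$ at that node. At each remaining node, attach a copy of $\delta$ by an edge of each sort. The resulting tree is good.

Consider a remaining node, with subterm $t'=\sigma((t_i)_i)$. Its sets $(Z_1,\dots,Z_k)$ form an ample subset of $\widehat{\Delta V}$, because of the copies of $\delta$. They contain every f.s. $[t_i]$ in the appropriate sort. The value $[t']=\hat\sigma(([t_i])_i)$ is f.s., so Proposition 4 gives $[t']\in G(Z_1,\dots,Z_k)$.

The tree is therefore a good derivation, and $[t]\in M$ by Lemma 7. ∎

### Proof of Corollary B

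Condition 1 implies condition 3 by Lemma 2 and Theorem A. Condition 3 trivially implies condition 2. Under condition 2, an element $\sigma(\bar y)$ lifts along any surjection by lifting its arguments, which gives condition 1. ∎

### Proof of Theorem C

*Part 1.* Let $t$ be good with all subterms ffv. Label each node by the class of its subterm. Closedness and (P1) show that this is a derivation, so $[t]\in M$. Lemmas 6 and 8 give the rest.

*Part 2.* If $G$ is accessible or finitary, there is a set of objects $A$ such that every element of every $GX$ is $Gf(v)$ for some $v\in GA$ and some equivariant $f:A\to X$. In the finitary case these objects can be taken orbit-finite.

Take a symbol for each pair $(A,v)$, with one place for each orbit of $A$, and choose orbit representatives $a_i$. Declare $\sigma(\bar x)$ defined when, for each $i$, every permutation fixing $a_i$ fixes $x_i$. Its value is $Gf(v)$, where $f$ is the equivariant map with $f(a_i)=x_i$.

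Properties (P1) and (P2) are immediate. The presentation is closed because a permutation fixes a sequence exactly when it fixes every entry. Separatedness in the finitary case is Lemma 1.

*Part 3.* Choose $W\subseteq\widehat X$ and distinct $u,u'\in GW$ with $G\ell_m(u)=G\ell_m(u')$ for all $m$. Put $K=\coprod_mX_m$. Let $T=G^+T$ be the final coalgebra, with canonical maps $p_n:T\to(G^+)^n1$.

Make $W\times\mathbb N$ a $G^+$-coalgebra by $(w,m)\mapsto(w^m,(w,m+1))$. Let $h(w)\in T$ be the image of $(w,0)$. Unfolding $h(w)$ gives the stream $w^0,w^1,\dots$. So $h$ is injective, and $p_nh=g_n\ell_n$ for some equivariant $g_n$.

The elements $Gh(u)$ and $Gh(u')$ of $GT\subseteq T$ are distinct. But $p_{n+1}$ sends both to $G(g_n\ell_n)(u)$, for every $n$. ∎

### Enrichment cannot be dropped

Corollary B shows that preservation of surjections is necessary for a polynomial syntax. The next result deals with enrichment. Let $\operatorname{Orb}X$ be the set of orbits of $X$, with the trivial action.

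**Proposition 9.** *The functor $GX=\mathbb A\times X+\operatorname{Orb}X$ is finitary, preserves injections and surjections, and has polynomial presentations. For every polynomial presentation there is a term $t$ with $\operatorname{fv}(t)=\emptyset$ and $[t]\notin\nu G$.*

*Proof.* The first assertions are clear; in particular, $G$ is a quotient of $\mathbb A\times X+X$.

Fix a polynomial presentation. It has no nullary symbols, since $G\emptyset=\emptyset$. Abbreviate $\sigma(x,\dots,x)$ to $\sigma(x)$. By (P2), choose $\sigma$ with $\sigma(*)=(a,*)$ and $\tau$ with $\tau(*)\in\operatorname{Orb}1$.

Naturality for $X\to1$ and for inclusions of orbits shows that $\tau(x)$ is the orbit of $x$. Naturality also gives $\sigma(x)=(a,\varphi(x))$, where $\varphi$ commutes with all equivariant maps.

Thus $\varphi$ acts entrywise on tuples of names and preserves $\mathbb A^{(2)}$, so it is injective on $\mathbb A$. It is supported by $S=\operatorname{supp}\sigma$, which contains $a$. For $b\notin S$ we have $\varphi(b)\in S\cup\{b\}$. If $\varphi(b)\in S$, then $\varphi$ would be constant outside $S$. So $\varphi$ fixes every name outside $S$.

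Take renamed copies $\sigma_0,\sigma_1,\dots$ of $\sigma$ with disjoint supports, and let $a_0,a_1,\dots$ be the corresponding copies of $a$. The term $r=\sigma_0(\sigma_1(\cdots))$ has $[r]_n=(a_0,\dots,a_{n-1},*)$. The term $t=\tau(r)$ has no free variables.

If $[t]$ belonged to $\nu G=G(\nu G)$, it would be the orbit of some $y\in\nu G$ with $y^n$ in the orbit of $[r]_n$ for all $n$. Then $|\operatorname{supp}y|\ge n$ for all $n$, which is impossible. ∎

## 7. Applications

**Binding signatures of arbitrary arity.** Consider

$$G(Y_1,\dots,Y_k)=\mathbb A+\coprod_{o}\ \prod_{i\in I_o}[\mathbb A]^{n_{o,i}}Y_{s(o,i)},$$

where the sets $I_o$ are arbitrary. This functor lies in $\mathcal K$, and its usual raw syntax is a standard presentation.

Each place binds finitely many names. So, by induction on $n$, the class $[t]_n$ is defined exactly when the truncation of $t$ at depth $n$ has finitely many free variables in the ordinary sense. It is then the α-class of that truncation, and its support is the set of those variables. Thus "ffv" and $=_\alpha$ have their ordinary meanings.

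- With finite $I_o$ and the prefix $\nu$, Theorem A is the isomorphism (1) of [1].
- With finite $I_o$ and the prefix $\nu\mu$, it is the description in [2]. Truncations there are taken at coinductive depth. On good terms these are finite by König's lemma, so the two definitions of $=_\alpha$ agree.
- With infinite $I_o$, it answers the question of [1] about infinite products. In particular, the final coalgebra of
$$[\mathbb A]X+\{\bot\}\times\operatorname{List}X+\mathbb A\times\operatorname{List}X+X^{\mathbb N}$$
consists of the Berarducci trees with finitely many free variables, modulo $=_\alpha$.

**Syntax modulo equations.** A finitary set functor that preserves injections lifts to a basic functor on $\mathsf{Nom}$. Every presentation of it by finitary operations on sets is local, with $d=0$. Binders may therefore be combined freely with finite sets, multisets, finite distributions or free groups.

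In a free group, $rr^{-1}$ has no free variables even if $r$ has infinitely many. So the situation handled by Proposition 3 does occur.

**Orbit-finite branching.** Let $\mathcal P_{\rm of}X$ consist of the f.s. subsets of $X$ that meet finitely many orbits. This functor is clearly finitary and preserves injections.

It is enriched by direct images. Indeed, for f.s. $f$ and orbit-finite $C$, the set $f(C)$ lies in the image of the orbit-finite set $\operatorname{orbit}(f)\times C$ under evaluation.

It also preserves surjections. To lift $E$ along a surjection $g$, take $C\cap g^{-1}E$ for an orbit-finite nominal subset $C$ with $g(C)\supseteq E$. So Theorem A applies to types of name-passing transition systems such as $\mathcal P_{\rm of}(X+\mathbb A^2\times X+\mathbb A\times[\mathbb A]X)$.

**Completion.** If an endofunctor $G\in\mathcal K$ preserves limits of $\omega^{op}$-chains, then $\nu G=L$. Theorem A then says that every f.s. compatible sequence of α-classes has an ffv representative. This is the sense in which completion commutes with the α-quotient in [1].

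In general $\nu G$ is a proper subset of $L$, already for the finite powerset functor [8]. Theorem A therefore cannot be obtained by metric completion alone.

## 8. The safety hypotheses are unnecessary

In [1, §5.6], the following conclusion is proved for final coalgebras under two further assumptions: that the maps $q^{(n)}$ are safe, and that the squares connecting them are safe.

**Proposition D.** *Let $q:F\to G$ be a componentwise surjective natural transformation between endofunctors of $\mathsf{Nom}$, where $F$ preserves surjections. Define $q^{(n)}:F^n1\to G^n1$ by $q^{(0)}=\mathrm{id}$ and $q^{(n+1)}=q\circ Fq^{(n)}$. Let $c:X\to GX$ be a coalgebra, with canonical maps $h_n:X\to G^n1$. Then for every $x\in X$ there is a compatible sequence $r_n\in F^n1$ with $q^{(n)}(r_n)=h_n(x)$.*

*Proof.* Put $X_0=X$. We construct surjections $e_n:X_{n+1}\to X_n$ and maps $c_n:X_{n+1}\to FX_n$. Let $X_1$ be the pullback of $c$ and $q_X$, and let $X_{n+2}$ be the pullback of $c_n$ and $Fe_n$. Thus

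$$q\,c_0=c\,e_0,\qquad Fe_n\circ c_{n+1}=c_n\,e_{n+1}.$$

Each $e_n$ is a pullback of a surjection, so it is surjective. Put $E_n=e_0\cdots e_{n-1}:X_n\to X$. Induction gives $q\circ FE_n\circ c_n=c\,E_{n+1}$.

Define $g_n:X_n\to F^n1$ by $g_0={!}$ and $g_{n+1}=Fg_n\circ c_n$. The second displayed equation gives $F^n{!}\circ g_{n+1}=g_ne_n$ by induction. Also $q^{(n)}g_n=h_nE_n$, since

$$q^{(n+1)}g_{n+1}=q\circ F(h_nE_n)\circ c_n=Gh_n\circ c\,E_{n+1}=h_{n+1}E_{n+1}.$$

Choose $x_n\in X_n$ with $x_0=x$ and $e_n(x_{n+1})=x_n$, and put $r_n=g_n(x_n)$. ∎
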